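# Slowly evolving geometry in extremely diluted neural networks: exact solution and the limit of associative memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve rigorously the extremely diluted Hopfield network whose connectivity adapts slowly to the neurons, without a replica-symmetric or condensed ansatz. For every ratio $n>0$ of neuron to connectivity temperature we obtain the free energy and show that at most one pattern condenses. For $n<1$, where replica symmetry can break, the storage capacity is infinite exactly when the connectivity temperature is at most 1. Our main result is the exact condition, for all real $n\ge1$, under which the other patterns remain locally stable once the geometry has adapted to one of them. It is strictly more restrictive than the condition proposed by Wemmenhove, Skantzos and Coolen. For annealed geometry near $T=1$, it limits the storage ratio to $1/4$ instead of $1$.

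## 1. Introduction

Networks in which both neurons and interactions evolve become tractable when the interactions are adiabatically slow. Their equilibrium is then described by a replica theory whose dimension $n$ is a ratio of two temperatures [1–3]. Wemmenhove, Skantzos and Coolen [4] applied this idea to the wiring of the extremely diluted Hopfield model [5]. They found that the wiring adapts to one pattern, which can then be recalled at arbitrarily large storage ratio. They also proposed a line bounding the region where the other patterns survive. Their results assume replica symmetry (RS) and a condensed ansatz, and the line comes from testing stability along one order parameter. The finite connectivity sequel [6] also assumes RS and leaves the stability question aside.

Related effects have since been studied for adaptive synapses [7], annealed couplings probed by a second spin system [8], and slowly evolving patterns [9]. On the rigorous side, the moments $\mathbb EZ^n$ of the Sherrington–Kirkpatrick (SK) model are known for all $n>0$ [10–12]. So is the quenched free energy with ferromagnetic or Mattis terms added [13,14]. These formulas do not describe the landscape that adapted couplings present to a second system. To our knowledge the stability line of [4] has not been revisited.

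Here we first solve the model of [4] for all $n>0$ (Theorems 1 and 2), building on [10,12]. We then determine exactly when a non-condensed pattern is locally stable (Theorem 3), and find that the line of [4] must be corrected. The main difficulty is that for non-integer $n$ there is no finite family of replicas to plant in the couplings. We condition instead on $k>n$ equilibrium configurations. The remaining $n-k$ replicas then contribute a term of definite sign, which we show to be negligible as $k\to\infty$.

## 2. Definitions

The neurons $\sigma\in\{-1,1\}^N$ have temperature $T=1/\beta$ and Hamiltonian
$$H_{\rm f}(\sigma,\mathbf c)=-\sum_{i<j}\frac{c_{ij}}{c}B_{ij}\sigma_i\sigma_j,\qquad B_{ij}=\sum_{\mu\le p}\xi_i^\mu\xi_j^\mu .$$
The patterns $\xi^\mu$ are independent and uniform on $\{-1,1\}^N$. We take $c\to\infty$, $c/N\to0$ and $p/c\to\alpha>0$. Let $\mathbb P_0$ make the bonds $c_{ij}\in\{0,1\}$ independent with mean $c/(N+c)$. At connectivity temperature $\tilde T$, the equilibrium law of the geometry in [4] is proportional to $Z_{\rm f}(\mathbf c)^n\,\mathbb P_0(\mathbf c)$, where $Z_{\rm f}=\sum_\sigma e^{-\beta H_{\rm f}}$ and $n=T/\tilde T$.

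We write $(x,y)=N^{-1}\sum_ix_iy_i$, $|x|^2=(x,x)$, $b=\beta\sqrt\alpha$ and $\kappa=\alpha\beta$. The overlap vector $\mathbf m(\sigma)\in\mathbb R^p$ has components $m_\mu=(\xi^\mu,\sigma)$. The Euclidean norm on $\mathbb R^p$ is $\|\cdot\|$, and the basis vectors are $\mathbf 1_\mu$. We call $N^{-1}\log$ of a partition function a *pressure*, and abbreviate "with probability tending to one" as w.h.p.

Let $W$ be the centred coupling matrix, $W_{ij}=(c_{ij}-\mathbb E_0c_{ij})B_{ij}/c$, and put $v_{ij}=\mathbb E_0W_{ij}^2$. Note that $|W_{ij}|\le p/c$. The patterns have the following properties w.h.p., and we fix patterns that have them.

* **(A1)** The matrix $((\xi^\mu,\xi^\nu))$ differs from the identity by $o(1)$ in operator norm.
* **(A2)** Uniformly in $\|\mathbf x\|\le2$, the empirical law of $\sum_\mu x_\mu\xi_i^\mu$ is within $o(1)$, in Wasserstein-1 distance, of the law of $\mathbf x\cdot\xi$ with $\xi$ uniform on $\{-1,1\}^p$.
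* **(A3)** The matrix $(v_{ij}-\alpha/N)$ has operator norm $o(1)$, and $\sum_{ij}\mathbb E_0|W_{ij}|^3=o(N)$.

The first two are the standard covariance and symmetrization–contraction estimates for $p/N\to0$. For the third, the fourth power of $(B_{ij}^2-p)_{i\ne j}$ has expected trace $O(N^4p^2+N^3p^4)$, and the sum of third moments has expectation $O(N/\sqrt c)$. By (A1) the row sums of $v_{ij}$, and hence of $\mathbb E_0|W_{ij}|^3$, are bounded. Uniformly in $\sigma$,
$$-\beta H_{\rm f}=\tfrac\beta2\,\sigma\cdot W\sigma+\tfrac{\beta N}2\|\mathbf m(\sigma)\|^2+o(N).\tag{1}$$

As in [4], we speak of a geometry adapted to pattern 1 when the neurons stay in the valley of that pattern. Precisely, let $Z_1$ be the partition function restricted to $\{m_1\ge|m_\mu|\text{ for all }\mu\}$. The *adapted law* is proportional to $Z_1^n\mathbb P_0$. Given the geometry, $\langle\cdot\rangle$ is the restricted Gibbs average and $\sigma^1,\sigma^2,\dots$ are independent samples from it. Their overlaps are $R_{\ell\ell'}=(\sigma^\ell,\sigma^{\ell'})$.

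## 3. Equilibrium analysis

### 3.1 Preliminaries

For a bounded function $\zeta\ge0$ on $[0,1]$, let $\Phi(t,h)$ solve
$$\partial_t\Phi+\tfrac{b^2}2(\Phi''+\zeta\Phi'^2)=0,\qquad\Phi(1,h)=\log2\cosh h,$$
where primes denote $h$-derivatives. Put $\mathcal P(\zeta,h)=\Phi(0,h)-\frac{b^2}2\int_0^1t\zeta(t)\,dt$.

For $0\le n<1$, let $P_n(h)$ be the minimum of $\mathcal P(\zeta,h)$ over nondecreasing $\zeta$ with values in $[n,1]$. For $n\ge1$, let $P_n(h)=\max_{q\in[0,1]}\mathcal P(\zeta_q,h)$, where $\zeta_q$ equals $n$ below $q$ and $1$ above. With $Dz$ the standard Gaussian measure,
$$\mathcal P(\zeta_q,h)=\frac1n\log\int\!Dz\,[2\cosh(h+b\sqrt q\,z)]^n+\frac{b^2}4\big[1-2q-(n-1)q^2\big].$$

Let $G$ be symmetric, with zero diagonal and independent $N(0,\alpha/N)$ entries. The SK exponent $\frac\beta2\sigma\cdot G\sigma$ has covariance $Nb^2R^2/2+O(1)$. We use the following results about this model in fields $h_i$. At $n=0$, read $n^{-1}\log\mathbb EZ^n$ as $\mathbb E\log Z$.

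* **(F1)** For $0\le n<1$ and a uniform field, $(nN)^{-1}\log\mathbb EZ^n\to P_n(h)$, and the minimizer is unique [10,12,16,17]. For $n=0$ and fields with a Wasserstein-1 limiting law, the limit is the minimum over $\zeta$ of the field average of $\mathcal P(\zeta,h)$ [16].
* **(F2)** For $0\le n<1$, arbitrary fields and admissible $\zeta$, Guerra's bound gives $(nN)^{-1}\log\mathbb EZ^n\le N^{-1}\sum_i\mathcal P(\zeta,h_i)+o(1)$ [12,15]. His interpolation needs only a convex covariance. So for $n=0$, covariance $Nb^2(R-r)^2/2$ on any set of configurations, and $\zeta=0$ on $[0,r]$, the bound holds with $\Phi(r,h_i)$ in place of $\Phi(0,h_i)$.
* **(F3)** The $h$-derivatives of $\Phi$ are bounded and continuous in $\zeta$, and $0<\Phi''\le1$ for $n<1$. Let $X_t$ start at $h$ with drift $b^2\zeta\Phi'$ and variance rate $b^2$, and put $\Gamma(t)=\mathbb E\Phi'(t,X_t)^2$. Then $\Gamma'=b^2\mathbb E\Phi''^2$ and $\frac d{dt}\mathbb E\Phi''=-\zeta\Gamma'$. By convexity, $\zeta=n+(1-n)\nu([0,t])$ is the minimizer if and only if the probability measure $\nu$ is carried by the minima of $\int_t^1(\Gamma(s)-s)\,ds$. In particular $\Gamma(q)=q$ on its support. For $n=h=0$ the support contains $0$ [17,18].

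The first lemma is an inequality of Griffiths–Hurst–Sherman type (cf. [19]).

**Lemma 1.** *For every $\zeta$ above, $\Phi'''(0,h)<0$ for $h>0$. Hence $\Phi(0,h)$ is a strictly concave function of $h^2$.*

*Proof.* The odd function $w=\Phi'''$ solves $\partial_tw+\frac{b^2}2w''+b^2\zeta(\Phi'w'+3\Phi''w)=0$, and $w(1,h)<0$ for $h>0$. The Feynman–Kac formula for $X_t$ killed at $0$ gives $w(0,h)<0$. So $\Phi'(0,h)/h$ is strictly decreasing. ∎

The second lemma is approximate integration by parts, as in [20], under a tilted law. Write $\partial_{ij}=\partial/\partial W_{ij}$.

**Lemma 2.** *Let the geometry have law proportional to $Z^n\mathbb P_0$, where $Z$ is $Z_{\rm f}$ restricted to a fixed set. Let $f_{ij}$ depend on $W$ and on $k$ samples. Suppose $f_{ij}$ and its first two $W_{ij}$-derivatives are bounded, over the range of $W_{ij}$, by $M_i+M_j$ with $\sum_i\mathbb EM_i^2=O(N)$. Then*
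$$\sum_{i<j}\mathbb E\,W_{ij}f_{ij}=\sum_{i<j}v_{ij}\,\mathbb E\Big[\partial_{ij}f_{ij}+\beta f_{ij}\Big(\sum_{\ell\le k}\sigma^\ell_i\sigma^\ell_j+(n-k)\langle\sigma_i\sigma_j\rangle\Big)\Big]+o(N).\tag{2}$$

*Proof.* Relative to $\mathbb P_0$, the joint density is proportional to $Z^{n-k}\prod_\ell e^{-\beta H_{\rm f}(\sigma^\ell)}$. Its logarithmic derivative is $\beta$ times the inner bracket in (2), and its second logarithmic derivative is bounded. It therefore changes by a bounded factor over the range of $W_{ij}$. Taylor expansion in $W_{ij}$ gives the formula for each pair, with error $O(\mathbb E_0|W_{ij}|^3\,\mathbb E(M_i+M_j))$. The row sums of the third moments are bounded and have average $o(1)$. Cauchy–Schwarz completes the proof. ∎

We use two additions to this lemma.

* When the factor multiplying $v_{ij}$ is an average of products $x_iy_j$ with $|x|,|y|=O(1)$, (A3) lets us replace $v_{ij}$ by $\alpha/N$.
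* We may include in $f_{ij}$ a smooth bounded function of a site average or a pressure. Its derivative carries a factor $1/N$ and contributes $o(N)$.

### 3.2 Calculation of the free energy

**Theorem 1.** *For all $n,\alpha,T>0$,*
$$\lim_{N\to\infty}\frac1{nN}\log\mathbb E_0Z_{\rm f}^n=\psi_n:=\max_{0\le m\le1}\Big[P_n(\beta m)-\frac\beta2m^2\Big].\tag{3}$$
*In equilibrium, $\mathbf m(\sigma)$ is w.h.p. within $o(1)$ of $\pm m\mathbf 1_\mu$, for some $\mu$ and some maximizer $m$. If the maximizer is unique and positive, (3) also holds for $Z_1$, and $\|\mathbf m(\sigma^1)-m\mathbf 1_1\|\to0$ in probability under the adapted law.*

For $n\ge1$ this proves the one-pattern RS free energy of [4]. For $n<1$ it includes replica symmetry breaking.

*Step 1: Gaussian couplings.* Replace $W$ by $\sqrt tW+\sqrt{1-t}\,G$. Lemma 2 with $k=0$ and its Gaussian counterpart give
$$\frac d{dt}\log\mathbb EZ^n=\frac{n\beta^2}2\sum_{i<j}\Big(v_{ij}-\frac\alpha N\Big)\mathbb E\big[1+(n-1)\langle\sigma_i\sigma_j\rangle^2\big]+o(N)=o(N).$$
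We may therefore replace $W$ by $G$, on any fixed set of configurations.

*Step 2: arbitrary fields when $n\ge1$.* We claim that for the SK model, uniformly in the fields,
$$(nN)^{-1}\log\mathbb EZ^n=\max_qN^{-1}\sum_i\mathcal P(\zeta_q,h_i)+o(1).\tag{4}$$
For uniform fields this is in [10]. Our proof combines a Ghirlanda–Guerra identity with a maximum-point argument in the style of [21]. The case $n=1$ is immediate, so let $n>1$.

Multiply the SK term by $\sqrt t$ and add a field $\theta z$, with $z$ standard Gaussian. Put
$$g(t,\theta)=(nN)^{-1}\log\mathbb EZ^n-b^2t/4-\theta^2/2 .$$
With expectations under the tilted law, and up to $O(1/N)$,
$$\partial_tg=\tfrac14(n-1)b^2\,\mathbb ER_{12}^2,\qquad\partial_\theta g=(n-1)\theta\,\mathbb ER_{12}.$$
Along $\theta^2=b^2q(1-t)$, the total derivative is at least $-(n-1)b^2q^2/4$. This gives the lower bound in (4).

For the upper bound, fix $\delta>0$ and define, for $t\le1-\delta$,
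$$L(t)=\max_{\theta\ge\delta}\Big[g(t,\theta)-\frac{(n-1)(\theta^2-\delta^2)^2}{4b^2(1-t)}\Big].$$
Since $\mathbb ER_{12}\ge0$, a maximizer is a critical point even if it equals $\delta$. At such a point $\mathbb ER_{12}=(\theta^2-\delta^2)/(b^2(1-t))$ and $\partial_\theta^2g\le C_\delta$. For $U=(z,\sigma^1)$ we have $\partial^2_\theta g+1\ge N\operatorname{Var}U$, so $\operatorname{Var}U=O(1/N)$.

Integration by parts gives
$$\operatorname{Cov}(U,R_{12})=\theta\big[\operatorname{Var}R_{12}+(n-2)\operatorname{Cov}(R_{12},R_{13})\big]\ge\theta\min(1,n-1)\operatorname{Var}R_{12}.\tag{5}$$
The inequality holds because $\operatorname{Cov}(R_{12},R_{13})$ is the variance of a conditional mean of $R_{12}$. Thus $\operatorname{Var}R_{12}\to0$.

The envelope theorem gives $L'=\frac14(n-1)b^2\operatorname{Var}R_{12}=o(1)$ almost everywhere. Hence $g(1-\delta,\delta)\le L(0)+o(1)$. Since $g$ is Lipschitz in $t$ and $\theta^2$, letting $\delta\to0$ proves (4).

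*Step 3: the patterns.* Cover any subset of $\{\|\mathbf x\|\le2\}$ by a fine net, which needs only $e^{O(p)}=e^{o(N)}$ points. Near a net point $\mathbf x$, replace $\|\mathbf m\|^2/2$ in (1) by $\mathbf x\cdot\mathbf m-\|\mathbf x\|^2/2$. By (F2) or (4), and by (A2), its contribution to the left side of (3) is at most
$$\mathbb E_\xi\,\mathcal P(\zeta,\beta\,\mathbf x\cdot\xi)-\tfrac\beta2\|\mathbf x\|^2+o(1).$$
For $n<1$ we choose for $\zeta$ the minimizer at field $\beta\|\mathbf x\|$. For $n\ge1$ we maximize over $\zeta_q$. Lemma 1 and Jensen's inequality bound the expression by $P_n(\beta\|\mathbf x\|)-\beta\|\mathbf x\|^2/2\le\psi_n$.

Suppose equality is approached along a sequence. Then $\|\mathbf x\|$ approaches a maximizer $m$. By strict concavity, the uniformly sub-Gaussian variable $\mathbf x\cdot\xi$ concentrates on $\pm m$. Since $\operatorname{Var}[(\mathbf x\cdot\xi)^2]=2(\|\mathbf x\|^4-\sum_\mu x_\mu^4)$, the point $\mathbf x$ approaches some $\pm m\mathbf 1_\mu$.

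For the lower bound, write
$$\|\mathbf m\|^2=2mm_1-m^2+\|\mathbf m-m\mathbf 1_1\|^2$$
and drop the last term. What remains is gauge equivalent to an SK model in the uniform field $\beta m$, so (3) follows. Configurations with $\|\mathbf m-m\mathbf 1_1\|>\delta$ contribute at most $e^{-\beta N\delta^2/2}Z_{\rm f}$ to this linearized sum. The lower bound therefore also holds for $Z_1$ when $m>0$.

Finally, by Hölder's inequality, a set $S$ has equilibrium probability at most $(\mathbb E_0Z_S^n/\mathbb E_0Z^n)^{\min(1,1/n)}$. The strictness established above gives the statements about $\mathbf m$. ∎

### 3.3 Phase transitions

**Theorem 2.** *Let $0\le n<1$, and let $\chi_n=\int_0^1\zeta\,dt$ for the minimizer $\zeta$ at zero field. The maximizer $m$ in (3) is unique and continuous in $(\alpha,T)$. It is positive if and only if $T<\chi_n$. For $n>0$,*
$$n<\chi_n\le n+T\sqrt{3/(n\alpha)}.\tag{6}$$
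*Thus, for $0<n<1$, recall occurs at every $\alpha$ if $\tilde T\le1$. If $\tilde T>1$, it fails for $\alpha\ge3/[n(1-1/\tilde T)^2]$.*

*Proof.* By Lemma 1, $P_n$ is an attained minimum of strictly concave functions of $h^2$, so it is strictly concave in $h^2$. This gives uniqueness and continuity. Because the minimizer is unique, the slope at $h^2=0$ is $\Phi''(0,0)/2$. By (F3),
$$\Phi''(0,0)=1-\Gamma(1)+\int\zeta\,d\Gamma=1-(1-n)\int q\,d\nu=\chi_n.$$
This gives the criterion. It also gives $\chi_n>n$, since $q=\Gamma(q)<1$ on the support of $\nu$.

Inserting $\Phi'^2\ge2\Phi'-1$ in the equation for $\Phi$ yields $\Phi(0,0)\ge\frac{b^2}2\int\zeta$. Hence
$$P_n(0)\ge\tfrac14nb^2+\tfrac14(1-n)b^2\int(1-q)^2d\nu.$$
The trial function $\zeta\equiv n$ gives $P_n(0)\le nb^2/4+n^{-1}\log2$. Cauchy–Schwarz now proves (6). ∎

A footnote in [4] expects replica symmetry breaking to remove the spin-glass to recall transition at small $n$. Theorem 2 shows that it persists for every $0<n<1$.

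The case $n=0$ describes the frozen random network. Write $\hat m$ for its maximizer and suppose $\hat m>0$. Let $\hat\zeta$ and $\hat\Phi$ belong to the minimizer at field $\beta\hat m$, and define the susceptibility
$$\hat\chi=\beta\,\hat\Phi''(0,\beta\hat m).$$
Stationarity gives $\hat\Phi'(0,\beta\hat m)=\hat m$, so $\hat\chi<1$ by Lemma 1. Since $\Gamma(0)=\hat m^2>0$, the function $\hat\zeta$ vanishes near $0$.

At zero field, the point $0$ lies in the support of $\nu$, which forces $\Gamma'(0)=b^2\chi_0^2\le1$. Hence $\hat m>0$, that is $T<\chi_0$, implies $T<1$ and $\alpha<1$.

## 4. Overlaps and local fields in the adapted network

From now on we assume that $n\ge1$, that $\hat m>0$, and that the maximizer $(m,q)$ in (3) is unique. The last condition holds for almost every $(\alpha,T)$. Indeed, $\psi_n$ is convex in $(b,\beta)$, and where it is differentiable its derivatives equal $\frac b2[1+(n-1)q^2]$ and $m^2/2$ at every maximizer.

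For $n=1$ the maximum does not involve $q$, and we set $q=1$. Put
$$\lambda_0=1-q,\qquad\lambda_1=1+(n-1)q.$$

For $n>1$, stationarity says that $m$ and $q$ are the means of $\tanh X$ and $\tanh^2X$, where $X=h+b\sqrt q\,z$ is weighted by $\cosh^nX$ and $h=\beta m$. With weight $\cosh X$, the mean of $\tanh X$ is $\tanh h$. For $h>0$ its conditional mean given $|X|$ increases with $|X|$. The extra weight $\cosh^{n-1}X$ therefore gives $\Phi'(0,h)\ge\tanh h$.

As $T<1$, it follows that $m\ge m_0$, the positive root of $m_0=\tanh\beta m_0$. Also $q>m^2$ and $\alpha<1$, so
$$b^2\lambda_0<\beta^2(1-m_0^2)=(\beta m_0/\sinh\beta m_0)^2<1.\tag{7}$$

We need some moment bounds. Let $y=W\sigma^1$. Applied to row $i$, the proof of Lemma 2 gives $\mathbb Ey_i^{2r}\le C_r(1+\mathbb E|y_i|^{2r-1})$, so all moments are bounded. For $M=N^{-1}\sum_iy_i^4$ and smooth bounded $\varphi\ge0$, it gives
$$\mathbb EM\varphi(M)\le C\,\mathbb E(1+M^{3/4})\varphi(M)+o(1).$$
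Hence $M$ is w.h.p. bounded by a constant.

**Lemma 3.** *For $n>1$, $R_{12}\to q$ in probability under the adapted law.*

*Proof.* Let $U=\frac\beta2(\sigma^1,W\sigma^1)$. Multiplying $W$ by $\theta$ replaces $b$ by $\theta b$ in Theorem 1. Hölder's inequality therefore gives
$$N^{-1}\log\mathbb Ee^{N(\theta-1)U}\le\psi_n(\theta b)-\psi_n(b)+o(1).$$
The right side is differentiable at $\theta=1$, so $U\to\frac{b^2}2[1+(n-1)q^2]$.

Lemma 2 with $k=1$ now gives $\mathbb ER_{12}^2\to q^2$. With $k=2$ and the test function $R_{12}^2$, it gives (5) with squared overlaps in place of overlaps, up to a positive factor and an $o(1)$ error. Thus $R_{12}^2\to q^2$.

The kernel $(\sigma^1-m\xi^1,\sigma^2-m\xi^1)$ is positive semidefinite, so all its moments are nonnegative. Its possible limiting values are $q-m^2$ and $-(q+m^2)$. Large odd moments exclude the second. ∎

Define the reference state $\mathbf s=\langle\sigma\rangle$ for $n>1$, and $\mathbf s=\sigma^1$ for $n=1$. Let $\bar\sigma_k$ be the mean of the first $k$ samples. For $n=1$ we always take $k=1$, and there are then no errors in $k$.

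For $n>1$, Lemma 3 shows that the thermal covariance matrix has Frobenius norm $o(N)$. Consequently
$$\sup_{|x|\le1}\langle(\sigma-\mathbf s,x)^2\rangle\to0,\qquad|\bar\sigma_k-\mathbf s|^2\to\lambda_0/k.\tag{8}$$

**Lemma 4.** *Let $e=\bar\sigma_k/|\bar\sigma_k|$, $y=We$ and $\rho=m/\sqrt q$. W.h.p., up to errors $O(1/k)+o(1)$,*
$$(\xi^1,e)=\rho,\quad(\xi^1,y)=\kappa\rho\lambda_1,\quad(e,y)=\kappa(\lambda_0+\lambda_1),\quad|y|^2=\alpha+\kappa^2(\lambda_0^2+\lambda_0\lambda_1+\lambda_1^2).$$
*Moreover, w.h.p.:*

* *the projections of $e$ and $y$ on $\operatorname{span}(\xi^2,\dots,\xi^p)$ are $o(1)$;*
* *the vectors $\sigma^\ell-\bar\sigma_k$, $\ell\le k$, are asymptotically orthogonal to $e$, $y$ and the span of the patterns;*
* *$|W(\bar\sigma_k-\bar\sigma_K)|=O(k^{-1/2})$ for $K\ge k$;*
* *$N^{-1}\sum_iy_i^4\le C$, with $C$ independent of $k$.*

*Proof.* Let $x$ be a pattern, a sample, or $W\sigma^{\ell'}$. Lemma 2 gives
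$$(x,W\sigma^\ell)\simeq\kappa\Big[\sum_{j\le k}(x,\sigma^j)R_{j\ell}+(n-k)\langle(x,\sigma)(\sigma,\sigma^\ell)\rangle\Big]+\alpha R_{\ell\ell'},$$
where the last term is present only for $x=W\sigma^{\ell'}$. The symbol $\simeq$ means equality, up to $o(1)$, in expectation against smooth bounded functions of the left side. Whenever the right side converges to a constant, the left side therefore does too.

For $\ell\ne\ell'$ we obtain, successively,
$$(\xi^1,W\sigma^\ell)\to\kappa m\lambda_1,\qquad(\sigma^{\ell'},W\sigma^\ell)\to\kappa q(\lambda_0+\lambda_1),\qquad(\sigma^\ell,W\sigma^\ell)\to\kappa(\lambda_0+q\lambda_1),$$
$$(W\sigma^{\ell'},W\sigma^\ell)\to\alpha q+\kappa^2q(\lambda_0^2+\lambda_0\lambda_1+\lambda_1^2).$$
Also $|W\sigma^\ell|^2$ converges to a constant, which is $\alpha+\kappa^2$ when $n=1$.

Next take for $x$ the projection of $W\sigma^\ell$ on the span of the other patterns. The bracket vanishes by Theorem 1, and the derivative term is $O(p/N)$. So $|x|\to0$. Averaging over the samples and using the fourth-moment bound gives all the claims. ∎

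## 5. Stability of non-condensed retrieval states

Following [4], we place a second spin system $\tau$, with Hamiltonian $H_{\rm f}$, on the adapted geometry. We study its constrained pressure, a Franz–Parisi potential [22]:
$$F(S)=N^{-1}\log\sum_{\tau\in S}e^{-\beta H_{\rm f}(\tau,\mathbf c)}.$$
Let $\mathcal E$ be the span of $\mathbf s$ and all the patterns, with orthogonal projection $\Pi_{\mathcal E}$. Put
$$u(\tau)=\Pi_{\mathcal E}\tau-\hat m\xi^2,\qquad\mathcal B_\varepsilon=\{\tau:|u(\tau)|\le\varepsilon\}.$$
Thus $\mathcal B_\varepsilon$ is a neighbourhood of the recall state of pattern 2 in all the order parameters $(\xi^\mu,\tau)$ and $(\mathbf s,\tau)$. Any other non-condensed pattern can replace pattern 2.

**Theorem 3.** *Under the assumptions of section 4, let*
$$\boxed{\ \Delta=(1-\hat\chi)\big(1-\alpha\beta\hat\chi\,[1+(n-1)q]\big)-n\alpha\beta\,\hat\chi^2m^2\ }\tag{9}$$
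*If $\Delta\neq0$, there are $\gamma,C>0$ such that the following holds w.h.p. for each sufficiently small $\varepsilon$.*

*(a) If $\Delta>0$, then $F(\mathcal B_\varepsilon)=\psi_0+o(1)$ and $F(\mathcal B_\varepsilon\setminus\mathcal B_{\varepsilon/2})\le\psi_0-\gamma\varepsilon^2$.*

*(b) If $\Delta<0$, then $\psi_0+\gamma\varepsilon^2\le F(\mathcal B_\varepsilon)\le\psi_0+C\varepsilon^2$.*

In case (a), pattern 2 is protected by an extensive barrier. Start Glauber dynamics from equilibrium within $\mathcal B_\varepsilon$. It can leave only through the outer shell, whose relative weight is exponentially small, so it stays for a time exponential in $N$.

In case (b), the recall state is not a local maximum of the pressure. Every small neighbourhood is exponentially outweighed by a larger one.

### 5.1 The pressure near the recall state

Below, $N\to\infty$ first. The symbol $o(\varepsilon^2)$ refers to the subsequent limit $\varepsilon\to0$ and is uniform in $k$. By (8), replacing $\mathbf s$ by $\bar\sigma_k$ changes $u(\tau)$ by $O(k^{-1/2})$, uniformly in $\tau$. We therefore work with $\bar\sigma_k$ and send $k\to\infty$ at fixed $\varepsilon$.

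Let $\Pi$ project on the patterns, and put $y_\perp=y-\Pi_{\mathcal E}y$. For $u\in\mathcal E$ and $a=(e,u)$, define
$$\Lambda(u)=|\Pi u|^2-|u|^2/\hat\chi+2a(y,u)-a^2(e,y)+\hat\chi a^2(|y_\perp|^2-\alpha),\tag{10}$$
with inner products evaluated by Lemma 4.

**Proposition.** *(i) If $D$ is a ball or shell in $\{|u|\le\varepsilon\}$, then w.h.p.*
$$F(\{u(\tau)\in D\})\le\psi_0+\tfrac\beta2\sup_D\Lambda+o(\varepsilon^2).$$
*(ii) Fix $0<\delta<1/2$. If $u_0$ is a fixed combination of $\xi^1$ and $\mathbf s$ with $|u_0|\le\varepsilon/2$, then w.h.p.*
$$F(\{|u(\tau)-u_0|\le\delta\varepsilon\})\ge\psi_0+\tfrac\beta2\Lambda(u_0)-C\delta\varepsilon^2-o(\varepsilon^2).$$

*Proof of Theorem 3 from the Proposition.* Write $\xi^1=\rho e+\rho'e'$, with $e,e'$ orthonormal. Write $u=ae+a'e'+u''$, with $u''$ in the span of the other patterns. Lemma 4 gives
$$\rho'(y,e')=-\kappa\rho\lambda_0,\qquad|y|^2-(e,y)^2=\alpha-\kappa^2\lambda_0\lambda_1.$$
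Put $d_j=1-\hat\chi\kappa\lambda_j$ and $a''=a'-\hat\chi a(y,e')$. Completing the square in (10) gives
$$\Lambda=(\rho d_0a+\rho'a'')^2-\frac{d_0d_1a^2+a''^2}{\hat\chi}-\Big(\frac1{\hat\chi}-1\Big)|u''|^2.$$
In the variables $(a,a'')$, the matrix of $-\hat\chi\Lambda$ has the positive diagonal entry $1-\hat\chi\rho'^2$. Its determinant is
$$d_0\big[(1-\hat\chi)d_1-\hat\chi\rho^2(d_0-d_1)\big]=d_0\Delta,$$
because $\rho^2(\lambda_1-\lambda_0)=nm^2$. By (7) and $\hat\chi\le\beta$, we have $d_0>0$.

So $\Lambda$ is negative definite if $\Delta>0$. If $\Delta<0$, it has a positive direction in $\operatorname{span}(\xi^1,\mathbf s)$.

For (a), apply (i) to dyadic shells and a small central ball, and apply (ii) with $u_0=0$ and arbitrarily small radius. For (b), apply (i) to $\mathcal B_\varepsilon$, and apply (ii) along the positive direction with $\delta$ small. ∎

### 5.2 Comparison with Gaussian couplings

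Let $Q$ be the projection orthogonal to $e$. We keep the action of $W$ on $e$ and resample the rest, in the spirit of [23]:
$$W_t=W+(\sqrt t-1)QWQ+\sqrt{1-t}\,QGQ,\qquad\mathcal H_t(\tau)=\tfrac\beta2\tau\cdot W_t\tau+\tfrac{\beta N}2\|\mathbf m(\tau)\|^2.$$
At $t=1$ this is (1). At $t=0$, with $a=(e,\tau)$,
$$\mathcal H_0/N=\tfrac\beta2(Q\tau,GQ\tau)+\beta a(y,\tau)-\tfrac\beta2a^2(e,y)+\tfrac\beta2|\Pi\tau|^2+o(1).\tag{11}$$

Let $F_t$ be the pressure of $\mathcal H_t+V$ on a set $S$, where $S$ and $V$ depend only on the patterns and the $k$ samples. Denote its Gibbs average by $\langle\cdot\rangle_t$. For smooth $\varphi$ with compactly supported derivative,
$$\frac d{dt}\mathbb E\varphi(F_t)=\frac{b^2}{4\sqrt t}\,\mathbb E\,\varphi'(F_t)\Big\langle\sum_{\ell\le k}(\sigma^\ell,Q\tau)^2+(n-k)\big\langle(\sigma,Q\tau)^2\big\rangle\Big\rangle_t+\frac{o(1)}{\sqrt t}.\tag{12}$$

To prove this, restrict to the event $|\bar\sigma_k|^2\ge q/2$, which holds w.h.p. and depends only on the samples. On it, $x=Q\tau$ has bounded entries. We have
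$$\partial_tF_t=\frac\beta4\Big\langle\frac{(x,Wx)}{\sqrt t}-\frac{(x,Gx)}{\sqrt{1-t}}\Big\rangle_t.$$
Apply Lemma 2 to $W$ and Gaussian integration by parts to $G$. Since $(x,\tau')=(x,x')$ for a second copy $\tau'$, differentiating the Gibbs weights of $\tau$ produces $\pm\frac{b^2}4\langle|x|^4-(x,x')^2\rangle_t$ in the two terms. These cancel, and the remaining term of (2) gives (12).

### 5.3 The upper bound

Use $K\ge n$ samples. Let $\mathcal A=\operatorname{span}(Q\sigma^1,\dots,Q\sigma^K)$, and put $\gamma_0=(1-b^2\lambda_0)/4$, which is positive by (7). We prove a stronger form of (i): for each $t\in[0,1]$, w.h.p.,
$$\frac1N\log\sum_{u(\tau)\in D}e^{\mathcal H_t(\tau)+\gamma_0N|\Pi_{\mathcal A}\tau|^2}\le\psi_0+\frac\beta2\sup_D\Lambda+o(\varepsilon^2)+O(1/K).\tag{13}$$

For $0\le s\le t$, consider $\mathcal H_s+V_s$ with
$$V_s=\gamma_0N|\Pi_{\mathcal A}\tau|^2+\tfrac12b^2N(\sqrt t-\sqrt s)\sum_{\ell\le K}(\sigma^\ell,Q\tau)^2.$$
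The $s$-derivative of $V_s$ cancels the sum in (12). For increasing $\varphi$ the remaining term is nonpositive, because $K\ge n$. So it suffices to bound the pressure at $s=0$. The Gram matrix of the $Q\sigma^\ell$ has norm at most $\lambda_0+o(1)$, so
$$V_0/N\le(\gamma_0+b^2\lambda_0/2)|\Pi_{\mathcal A}\tau|^2+o(1).$$

Condition on the geometry and the samples. Divide the configurations into $e^{o(N)}$ cells on which $a=(e,\tau)$ is constant and $u$ and $w=\Pi_{\mathcal A}\tau$ are fixed to arbitrary accuracy. By Gaussian concentration it suffices to bound the expected pressure of each cell.

On a cell, the Gaussian term of (11) has covariance $Nb^2(R-a^2)^2/2+O(1)$. Add and subtract the field
$$h=\beta\hat m\xi^2+g+w,\qquad g=\beta ay_\perp+(\beta/\hat\chi)u,$$
and apply (F2) with $\hat\zeta$ and $r=a^2$. We claim that
$$\frac1N\sum_i\hat\Phi(a^2,h_i)\le\hat\Phi(0,\beta\hat m)+\hat m(\xi^2,g)+\frac{\hat\chi}{2\beta}\big(|g|^2-b^2a^2\big)+\frac{|w|^2}2+o(\varepsilon)|w|+o(\varepsilon^2).\tag{14}$$
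This follows from three observations.

* Since $\hat\zeta=0$ near $0$, we have $\partial_t\hat\Phi=-\frac{b^2}2\hat\Phi''$ there. This gives the term in $a^2$.
* We expand to second order in $g$, using that $\hat\Phi$ is even. The remainder is $o(\varepsilon^2)$ because the numbers $(g_i/\varepsilon)^2$ are uniformly integrable, by (A1), (A2) and Lemma 4.
* For $w$, which need not be small, we use $\hat\Phi''\le1$. The linear term is $o(\varepsilon)|w|$, because $w$ is asymptotically orthogonal to $\xi^2$ and $g$.

Now subtract
$$(h,\tau)=\beta\hat m^2+\beta\hat m(\xi^2,u)+\beta a(y_\perp,\tau)+\frac\beta{\hat\chi}\big[\hat m(\xi^2,u)+|u|^2\big]+|w|^2,$$
and restore $V_0$ and the other terms of (11). The terms linear in $u$ and those containing $(y_\perp,\tau)$ cancel. The pressure of the cell is at most
$$\psi_0+\tfrac\beta2\Lambda(u)-\gamma_0|w|^2+o(\varepsilon)|w|+o(\varepsilon^2)+O(1/K).$$
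Maximizing over $w$ proves (13), and hence (i).

### 5.4 The lower bound

Use $k\ge n$ samples, and let $F_t$ be the pressure of $\mathcal H_t$ on $S=\{|u(\tau)-u_0|\le\delta\varepsilon\}$.

*The endpoint $t=0$.* Condition on the geometry and the samples. Put $a_0=(e,u_0)$ and $g_0=\beta a_0y_\perp+(\beta/\hat\chi)u_0$. Consider the SK model with matrix $G$ in the field $h^0=\beta\hat m\xi^2+g_0$.

Since $(\xi^2,g_0)\to0$, the site average of $\mathcal P(\zeta,h_i^0)$ has no first-order term in $g_0$, for any $\zeta$. By (F1) and the uniqueness of $\hat\zeta$, the pressure is therefore
$$\psi_*+o(\varepsilon^2),\qquad\psi_*=P_0(\beta\hat m)+\frac{\hat\chi}{2\beta}|g_0|^2.$$

By (F2), an extra field $\eta\in\mathcal E$ of size $O(\varepsilon)$ raises the pressure by at most
$$(\eta,\hat m\xi^2+u_0)+\frac{\hat\chi}{2\beta}|\eta|^2+o(\varepsilon^2).$$
Take $|\eta|=\beta\delta\varepsilon/\hat\chi$ in a net of $e^{o(N)}$ directions. Chernoff's bound shows that, for small $\varepsilon$, this Gibbs measure concentrates on $S$. The extra fields $\pm\varepsilon y_\perp$ show likewise that $(y_\perp,\tau)=O(\varepsilon)$.

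The overlaps $a=(e,\tau)$ and $x=(\xi^2,\tau)$ take polynomially many values. Hence there is $S'\subset S$, with pressure at least $\psi_*-o(\varepsilon^2)$, on which both are constant and $(y_\perp,\tau)=O(\varepsilon)$.

We next replace $G$ by $QGQ$ on $S'$. Up to $o(1)$, the quantity $R'=R-x^2-a^2$ is the overlap of the components orthogonal to $\xi^2$ and $e$. Consider the Gaussian process with covariance $\frac12Nb^2(R'^2+2\omega^2R')$. It is a quadratic term plus $\omega$ times an independent linear term, so its expected pressure in the field $h^0$ is convex in $\omega$. Up to additive constants in the covariance:

* $\omega^2=x^2$ is the model with matrix $QGQ$;
* $\omega^2=x^2+a^2$ is the SK model;
* $\omega^2=x^2+2a^2$ is the SK model with an extra Gaussian field of variance $b^2a^2$.

By (F2), the third pressure is at most $\psi_*+\hat\chi b^2a^2/(2\beta)+o(\varepsilon^2)$. The two gaps in $\omega$ have ratio $1+O(\varepsilon^2)$, since $x$ is close to $\hat m>0$. By convexity, the first pressure is at least $\psi_*-\hat\chi b^2a^2/(2\beta)-o(\varepsilon^2)$.

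Subtracting $(h^0,\tau)$ and restoring the other terms of (11) gives, w.h.p.,
$$F_0\ge\psi_0+\tfrac\beta2\Lambda(u_0)-O(\delta\varepsilon^2)-o(\varepsilon^2)-O(1/k).\tag{15}$$

*From $t=0$ to $t=1$.* If $n=k=1$, the bracket in (12) vanishes, which proves (ii). For $n>1$ we control its negative term with (13), adapting the quadratic coupling method of [24].

Draw $K=k^2$ samples in all, and define $\mathcal A$ from them. By Lemma 4 and $\|G\|_{\rm op}=O(1)$, replacing $\bar\sigma_K$ by $\bar\sigma_k$ changes $\mathcal H_t/N$ by $O(k^{-1/2})$, uniformly in $\tau$. So (13) applies to the present $\mathcal H_t$ and $S$, with right side
$$\psi^*=\psi_0+\tfrac\beta2\Lambda(u_0)+\epsilon_*,\qquad\epsilon_*=O(\delta\varepsilon^2)+o(\varepsilon^2)+O(k^{-1/2}).$$
Enlarge $\epsilon_*$ so that (15) gives $F_0\ge\psi^*-2\epsilon_*$. Jensen's inequality turns (13) into
$$\gamma_0\langle|\Pi_{\mathcal A}\tau|^2\rangle_t\le\psi^*-F_t.\tag{16}$$

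By (8), the bracket in (12) is at least $-k(\mathbf s,Q\tau)^2-o(1)$. Since $Q\bar\sigma_k=0$,
$$(\mathbf s,Q\tau)=(\mathbf s-\bar\sigma_K,Q\tau)+(\bar\sigma_K-\bar\sigma_k,Q\tau).$$
Up to $o(1)$, the vector $\mathbf s-\bar\sigma_K$ has norm at most $1/k$, while $\bar\sigma_K-\bar\sigma_k$ lies in $\mathcal A$ and has norm at most $k^{-1/2}$. Also $|\Pi_{\mathcal A}e|=O(k^{-1/2})$. Hence
$$k(\mathbf s,Q\tau)^2\le4|\Pi_{\mathcal A}\tau|^2+C/k.$$
By (16), the averaged bracket is w.h.p. at least $-C_0(\psi^*+1/k-F_t)$, where $C_0$ does not depend on $k$ or $\varepsilon$.

Put $Y_t=(\psi^*+1/k-F_t)\,e^{-C_0b^2\sqrt t/2}$. For increasing $\varphi$, (12) now gives $\frac d{dt}\mathbb E\varphi(Y_t)\le o(1)/\sqrt t$. Thus $Y_1\le2\epsilon_*+1/k+o(1)$ w.h.p., and so
$$F_1\ge\psi^*-C(\epsilon_*+1/k).$$
Letting $k\to\infty$ proves (ii). ∎

### 5.5 The corrected phase diagram

*The stable region is explicit.* If $\Delta>0$, then $\kappa\hat\chi<1$. By (F3),
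$$\Gamma'(t)\le b^2\,\mathbb E\hat\Phi''(t,X_t)\le\kappa\hat\chi<1.$$
So $\Gamma(t)=t$ has a single root, and the non-condensed state is replica symmetric:
$$\hat m=\int\!Dz\tanh\beta(\hat m+z\sqrt{\alpha\hat q}),\qquad\hat q=\int\!Dz\tanh^2\beta(\hat m+z\sqrt{\alpha\hat q}),\qquad\hat\chi=\beta(1-\hat q).\tag{17}$$
Conversely, a solution of (17) with $\hat m>0$ and $\kappa\hat\chi<1$ satisfies the criterion in (F3), so it is the true one. The region $\Delta>0$ can therefore be found from RS equations alone. It is never empty, since $\Delta\to1-\beta(1-m_0^2)>0$ as $\alpha\to0$ at fixed $T<1$.

*Comparison with the earlier line.* The boundary in [4] is $T^2=\alpha(1-\hat q)[1+(n-1)q]$, which is $d_1=0$. On it $\Delta=-n\kappa\hat\chi^2m^2<0$, so the true region is strictly smaller.

The reason is visible in the saddle-point equations of [4]. Linearized in the overlaps $\hat m_1$ and $a$ of $\tau$ with $\xi^1$ and $\sigma$, they read
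$$\hat m_1=\hat\chi(\hat m_1+n\kappa m\,a),\qquad a=\hat\chi(m\,\hat m_1+\kappa\lambda_1a).$$
This system has determinant $\Delta$, whereas the earlier line is the zero of one diagonal entry. The adapted state is correlated with pattern 1, so the two perturbations reinforce each other.

*The size of the correction.* Let $t=\beta-1\downarrow0$ with $\alpha<1/(3n-2)$. Suppose the adapted network orders continuously at $T=1$. This always holds for $n=1$, where $m=\tanh\beta m$. Expanding (17) and the equations for $(m,q)$ gives
$$\hat q\sim\frac{3t}{1+2\alpha},\qquad1-\hat\chi\sim\frac{2(1-\alpha)t}{1+2\alpha},\qquad m^2\sim\frac{3(1-\alpha)t}{1-(3n-2)\alpha}.$$
Therefore
$$\Delta=\frac{(1-\alpha)\,[\,2-(9n-2)\alpha-4\alpha^2\,]}{(1+2\alpha)\,[1-(3n-2)\alpha]}\;t+o(t).$$
Near $T=1$ the other patterns are stable below, and unstable above,
$$\alpha_*(n)=\tfrac18\Big[\sqrt{(9n-2)^2+32}-(9n-2)\Big].$$
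In particular $\alpha_*(1)=1/4$, while the criterion of [4] predicts stability for all $\alpha<1$.

## 6. Conclusion

We have solved the extremely diluted network with slowly evolving geometry for every $n>0$. The condensed ansatz is exact, and the divergence of the storage capacity survives replica symmetry breaking. For real $n\ge1$, local stability of the remaining patterns is decided by the sign of (9). Associative memory thus persists, as [4] concluded, but in a smaller region than was found there.

Theorem 3 does not cover $n<1$, the boundary $\Delta=0$, or the null set where the adapted equilibrium is not unique. We have also not treated the fraction of misaligned spins. The comparison formula (12) requires only $k$ equilibrium samples, so it may be of use for these questions and for other partially annealed systems.
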